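# Worst-case dynamic connectivity from one weighted forest and a binary search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibb, Kapron, King and Thorn showed that connectivity in a dynamic graph can be maintained in $O(\log^4 n)$ worst-case update time and $O(n\log^2 n)$ words. We give a short, elementary proof. The algorithm keeps one weighted forest and offers every sampled edge to it by the usual minimum spanning forest rule. It needs no link-cut trees, no special hash families and no concentration inequality. The only result we import is that balanced search trees can be split and concatenated. The proof also extends the small-space bound to update sequences of any length.

## 1. Introduction

A simple graph $G=(V,E)$ on $n$ vertices starts with no edges. An *update* inserts an absent edge or deletes a present one. A *query* asks whether two vertices are connected. Words have $\Theta(\log n)$ bits. The sequence of operations is fixed in advance and revealed online; Section 6 treats an adversary who sees the answers.

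**Theorem** (Gibb, Kapron, King and Thorn [4, Theorem 3.1]). *Fix constants $c,d\ge1$. There is a randomized data structure with worst-case time $O(\log^4 n)$ per update and $O(\log n/\log\log n)$ per query, in each of two versions.*

*(a) It uses $O(n\log^2 n)$ words. On any sequence with at most $n^d$ updates, the probability that some answer is wrong is less than $n^{-c}$.*

*(b) It also stores $E$, in $O(|E|)$ further words. On a sequence of any length, every "yes" is correct, and each answer is wrong with probability less than $n^{-c}$.*

### Previous work

Ahn, Guha and McGregor [1] found a spanning forest by running Borůvka's algorithm on linear sketches of cuts, with fresh randomness in each round. Kapron, King and Mountjoy [6] maintained such rounds under updates, in $O(\log^5 n)$ worst-case time. Gibb et al. [4] proved the theorem above. Independently, Wang [13] obtained $O(\log^4 n)$ per deletion and $O(\log^3 n)$ per insertion, storing all edges. Recent algorithms achieve polylogarithmic update time against adaptive adversaries [8, 9]. They use expander machinery and do not aim at sublinear space.

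The simplest proofs I know are those of [4] and, with the edges stored, [13]. Both maintain nested forests, test for trees that are "isolated" on their level, and use a separate path structure to repair cycles. Later accounts [2, 3] keep the three invariants of [4] and its separate path structure.

### What is new

The framework remains that of [4, 6]: XOR sketches, independent Borůvka rounds, and exchanging a heavy edge on a cycle. The proof is simpler in three ways.

1. **There is no isolation test.** Every sample is offered to a single weighted forest. The levels are its threshold subforests, so they are nested and acyclic by definition. One observation about offers (Lemma 2) yields the progress invariant of [4]. It also proves that each level is independent of its own randomness, which [4] uses implicitly and [13] handles with a coupling.

2. **There are no link-cut trees.** The worst-case link-cut trees of Sleator and Tarjan [10] are the heaviest tool in [4]. We store every level as a subsequence of the same Euler tour. The edge to exchange is then found by binary search (Lemma 6).

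3. **A sample is verified by one bitwise AND.** This replaces the $\Theta(\log n)$ random bipartitions and odd hash functions per level in [4].

In addition, one expectation replaces the Markov and Chernoff steps of [4, 13]. Section 6 removes the polynomial-length assumption from the small-space version, for the per-query guarantee. The price is a longer random seed, $O(n\log n)$ words, which fits within the space bound.

## 2. Sampling from a cut

For $C\subseteq V$, let $\delta(C)$ be the set of edges of $G$ with exactly one end in $C$. A *pair* is any two-element subset of $V$, whether or not it is an edge. Fix an integer $w\ge 2\log_2 n$ with $w=O(\log n)$.

A *seed* consists of independent uniform strings $g_v,r_v\in\{0,1\}^w$ for all $v\in V$. For $1\le j\le w$, let $B_j$ be the set of pairs $uv$ such that $g_u$ and $g_v$ agree in their first $j$ bits. Write vertices in binary, and let $\wedge$ and $\oplus$ be bitwise AND and XOR. Define

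$$\operatorname{code}(uv)=(u,\;v,\;r_u\wedge r_v)\quad(u<v),\qquad
\operatorname{sketch}(C)=\Big(\bigoplus_{e\in\delta(C)\cap B_j}\operatorname{code}(e)\Big)_{j=1}^{w}.$$

A sketch occupies $O(\log n)$ words. Edges inside $C$ cancel, so

$$\operatorname{sketch}(C)=\bigoplus_{v\in C}\operatorname{sketch}(\{v\}).\tag{1}$$

The procedure $\mathrm{Sample}(C)$ finds the first entry of $\operatorname{sketch}(C)$ that is the code of a pair $ab$ with $a\in C$ and $b\notin C$. In version (b) it also requires $ab\in E$. It returns $(a,b)$, or nothing if no entry qualifies.

Call $C$ *lucky* if $|\delta(C)\cap B_j|=1$ for some $j$. On a lucky set, Sample always returns a pair.

**Lemma 1.** *Fix $G$ and $C$, and choose the seed at random.*

*(i) If $\delta(C)\neq\emptyset$, then $C$ is lucky with probability at least $2/9$.*

*(ii) $\mathrm{Sample}(C)$ returns a non-edge with probability at most $\varepsilon:=w(3/4)^w$.*

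*Proof.* (i) Since $1\le|\delta(C)|\le 2^{w-1}$, some $j\in\{1,\dots,w\}$ has $\mu:=2^{-j}|\delta(C)|\in[1/3,2/3]$. Let $X=|\delta(C)\cap B_j|$. A pair lies in $B_j$ with probability $2^{-j}$. Two distinct pairs do so independently, because one has an endpoint outside the other. Hence

$$\Pr[X=1]\ \ge\ \mathbb E[X-X(X-1)]\ \ge\ \mu-\mu^2\ \ge\ 2/9.$$

(ii) Fix $j$ and all the strings $g_v$. This fixes $A=\delta(C)\cap B_j$ and the first two fields of entry $j$, so there is at most one pair $ab$ that the entry could encode. Suppose $ab\notin E$, so that $ab\notin A$. The entry equals $\operatorname{code}(ab)$ only if

$$\bigoplus_{uv\in A\cup\{ab\}} (r_u\wedge r_v)=0 .$$

Consider one bit position, and fix that bit in every $r_v$ except $r_a$ and $r_b$. As a function of the two remaining bits $p,q$, the left side has the form $pq+\alpha_1p+\alpha_2q+\alpha_3 \pmod 2$. Its four values have odd sum, so it vanishes with probability at most $3/4$. The $w$ positions are independent. A union bound over $j$ finishes the proof. ∎

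Part (i) is the isolation argument of Valiant and Vazirani [12]. Part (ii) is the standard fact that a quadratic polynomial over $\mathbb F_2$ is often nonzero.

## 3. The algorithm

Choose $L=O(\log n)$ independent seeds, numbered $0,\dots,L-1$, and keep the sketch of every vertex under every seed. Write $\mathrm{Sample}_i$ for Sample under seed $i$.

We maintain a forest $F$ on $V$, initially edgeless, with edge weights in $\{1,\dots,L\}$. Let $F_i$ be the weighted forest on $V$ formed by the edges of weight at most $i$. An *$i$-cluster* is the vertex set of a tree of $F_i$.

```
Offer(a, b, k):
    if F has no a–b path:
        add ab to F with weight k
    else:
        f ← the heaviest edge of that path (among ties, the nearest to a)
        if f has weight > k: remove f, and add ab with weight k

Update(xy):                          (the same for insertion and deletion)
    update the sketches of x and y, and in version (b) the stored set E
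    remove xy from F if it is there
    for i = 0, …, L−1:               (round i)
        for z = x, y:
            C ← the i-cluster containing z
            if Sample_i(C) returns (a, b): Offer(a, b, i+1)

Query(u, v):
    answer "yes" iff u and v lie in the same tree of F
```

In version (a), $F$ might contain a non-edge of $G$. The lemmas below allow for this.

## 4. Correctness

**Lemma 2.** *If $k>i$, then $\mathrm{Offer}(a,b,k)$ leaves $F_i$ unchanged. If $k\le i$, it changes $F_i$ exactly as it would if $F_i$ were the whole forest. In that case its only effect on the $i$-clusters is to merge those of $a$ and $b$, if they differ.*

*Proof.* An offer adds and removes only edges of weight at least $k$, which settles the case $k>i$.

Let $k\le i$. If $F_i$ has an $a$–$b$ path, it is also the $a$–$b$ path of $F$. So the same exchange, if any, is made, and it preserves the vertex set of the tree. If $F_i$ has no such path, then either $F$ has none, or the heaviest edge on it has weight greater than $i\ge k$. Either way, $ab$ is added and no edge of $F_i$ is removed. ∎

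In particular, offers never split a cluster. Also, within an update, $F_i$ does not change once round $i$ begins.

**Lemma 3.** *For a fixed update sequence, the forest $F_i$ after update $t$ is determined by seeds $0,\dots,i-1$. So are the two sets passed to $\mathrm{Sample}_i$ during update $t$.*

*Proof.* Only the removal of $xy$ and the rounds $j<i$ change $F_i$. Such a round chooses its offers using only $G$, seed $j$ and $F_j$, which is determined by $F_i$. By Lemma 2, the effect of these offers on $F_i$ does not depend on the rest of $F$. The first claim follows by induction on the steps performed. The second follows because round $i$ sees $F_i$ as it is at the end of the update. ∎

Call an $i$-cluster *lucky* if it is lucky under seed $i$. The next lemma corresponds to Invariant 3 of [4].

**Lemma 4.** *After every update, for every $i<L$, no lucky $i$-cluster is also an $(i+1)$-cluster.*

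*Proof.* Initially no set is lucky. Assume the claim holds before $\mathrm{Update}(xy)$, and let $C$ be a lucky $i$-cluster after it.

If $C$ contains $x$ or $y$, then round $i$ called $\mathrm{Sample}_i(C)$ and obtained $(a,b)$ with $a\in C$ and $b\notin C$. The offer put $a$ and $b$ in one $(i+1)$-cluster, where they remain. So $C$ is not an $(i+1)$-cluster.

Suppose $C$ contains neither. Every cluster created during the update, on any level, contains $x$ or $y$. This is clear for the removal of $xy$. An offer in round $j$ merges clusters only on levels above $j$, where the cluster of $a$ contains $z$. So if $C$ is now both an $i$-cluster and an $(i+1)$-cluster, it was both before. It was also lucky before, since $\delta(C)$ has not changed. This contradicts the assumption. ∎

**Lemma 5.** *Fix $t$, and let $\beta$ be the probability that $F\not\subseteq E$ after update $t$. At that time, $F$ fails to be a spanning forest of $G$ with probability at most $n(8/9)^L+10n\beta$.*

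*Proof.* Call a cluster $C$ *open* if $\delta(C)\ne\emptyset$. Let $N_i$ count the open $i$-clusters and $Y_i$ the lucky ones. By Lemma 3, the $i$-clusters are independent of seed $i$. So Lemma 1(i) gives $\mathbb E Y_i\ge\frac29\,\mathbb E N_i$.

Suppose $F\subseteq E$. Give mass $1/2$ to each lucky $i$-cluster and mass $1$ to every other open $i$-cluster. Then each open $(i+1)$-cluster contains mass at least $1$:

- If it is a single $i$-cluster, that cluster is open, and is not lucky by Lemma 4.
- Otherwise it consists of at least two $i$-clusters joined by edges of $G$, and these are all open.

So $N_{i+1}\le N_i-Y_i/2$ when $F\subseteq E$. In all cases $N_{i+1}\le n$ and $N_i-Y_i/2\ge0$. Therefore

$$\mathbb E N_{i+1}\le\tfrac89\,\mathbb E N_i+n\beta,\qquad\text{and so}\qquad \mathbb E N_L\le n(8/9)^L+9n\beta .$$

If $F\subseteq E$ and $N_L=0$, then $F$ is a spanning forest. The failure probability is thus at most $\beta+\mathbb E N_L$. ∎

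**The error bounds.** Choose $L=O(\log n)$ and then $w=O(\log n)$ large enough that

$$n(8/9)^L+20Ln^{d+1}\varepsilon<n^{-c-d}.\tag{2}$$

In version (b), only edges of $G$ are offered, and deleted edges leave $F$. So $F\subseteq E$ always, and every "yes" is correct. Lemma 5 with $\beta=0$ bounds the error at every time $t$, however large.

In version (a), suppose $F$ contains a non-edge $ab$ after update $t$. The pair $ab$ has not been updated since it last entered $F$, because an update would have removed it. So it was already a non-edge when Sample returned it. By Lemmas 3 and 1(ii), each of the $2Lt$ calls so far returns a non-edge with probability at most $\varepsilon$. Hence $\beta\le2Lt\varepsilon$. For $t\le n^d$, Lemma 5 and (2) give failure probability less than $n^{-c-d}$. A union bound over $t$ proves the claim in (a).

## 5. Implementation

### Balanced trees

We use one textbook fact [7, §III.5]. For $D\ge2$, lists of $O(n)$ items can be stored at the leaves of $(D,2D)$-trees of height $h=O(1+\log n/\log D)$. A split or concatenation rebuilds $O(h)$ nodes in the worst case, each from its at most $2D$ children.

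Suppose each item carries a value of $s$ words. At each node, store a parent pointer, the number of leaves below it, and the XOR of their values. Each of the following *list operations* then takes $O(hD(s+1))$ time:

- split, concatenate or rotate lists;
- change a value, or read the XOR of a list;
- find the position of an item, or the item at a position;
- identify the list containing an item.

The last operation only walks to the root, so it takes just $O(h)$ time.

### One tour for all levels

The *items* are the vertices and, for each edge $uv$ of $F$, two arcs $u{\to}v$ and $v{\to}u$. The vertex $u$ and all arcs out of $u$ *belong to* $u$.

Each tree of $F$ has an *Euler tour* [5, 11]. This is the cyclic list of arcs of a closed walk that crosses every edge once in each direction. Each vertex is inserted into the list once, at a moment when the walk is at that vertex.

For $0\le i\le L$ and each $i$-cluster $C$, we store the cyclic list of all items belonging to vertices of $C$, **in the order in which they occur in the tour**. This list includes the arcs that leave $C$. The lists on level $L$ are the tours themselves. Each item has pointers to and from its $L+1$ copies. A balanced search tree on the edges of $F$ locates their arcs. In version (b), another one stores $E$.

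On a level $i<L$ we take $D=2$. Each vertex carries its sketch under seed $i$, and arcs carry zero. By (1), the XOR of a list is the sketch of its cluster. On level $L$ there are no values, and following [5] we take $D=\Theta(\log n)$.

Thus every list operation takes $O(\log^2 n)$ time. A query compares two roots on level $L$, in $O(\log n/\log\log n)$ time.

**Adding $ab$ with weight $k$.** Let $P_i$ and $Q_i$ be the level-$i$ lists containing $a$ and $b$, rotated to start at $a$ and $b$ respectively. Replace them by

- the one list $(P_i,\ a{\to}b,\ Q_i,\ b{\to}a)$ if $i\ge k$;
- the two lists $(P_i,\ a{\to}b)$ and $(Q_i,\ b{\to}a)$ if $i<k$.

On level $L$ this gives an Euler tour of the joined tree. Every list is again a cyclic subsequence of its tour.

**Removing $ab$ of weight $k$.** The walk crosses $ab$ only twice. So the tour reads $(P,\ a{\to}b,\ Q,\ b{\to}a)$, where $P$ and $Q$ are Euler tours of the two sides. On each level $i\ge k$, cut the list containing the two arcs at those arcs and discard them. This leaves the lists of the two new clusters. On each level $i<k$, just delete the arcs. Again every list is a cyclic subsequence of its tour.

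Both changes take $O(1)$ list operations per level.

### The heaviest edge of a path

**Lemma 6.** *Let $a\ne b$ lie in one tree of $F$. Let $j$ be least such that they share a $j$-cluster, and let $C$ be the $(j-1)$-cluster of $a$. Read the tour starting at $a$. Then the last item of $C$'s list that precedes $b$ is an arc $u{\to}v$, and $uv$ is the heaviest edge of the $a$–$b$ path, nearest to $a$ among ties.*

*Proof.* The largest weight on the path is $j$. Let $uv$ be the first edge of that weight, with $u$ nearer to $a$. Then $u\in C$, so $u{\to}v$ is in $C$'s list. All of $C$ lies on $u$'s side of this edge, while $b$ lies on $v$'s side. So the tour reaches $u{\to}v$ before $b$. Every item between the two belongs to $v$'s side, and hence is not in $C$'s list. ∎

We find $j$ by trying every level. We then rotate both $C$'s list and the tour to start at $a$. Now $C$'s list is sorted by position in the tour, so binary search finds $u{\to}v$ with $O(\log n)$ list operations.

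### Time and space

An offer takes $O(\log n)$ list operations, by the above. So does a call to Sample, which reads one sketch and tests its $w$ entries. So do the first two lines of Update: under each seed, we XOR $\operatorname{code}(xy)$ into entry $j$ of the sketches of $x$ and $y$ whenever $xy\in B_j$, and we remove at most one edge.

An update makes $2L$ calls to Sample and at most $2L$ offers. It therefore takes $O(\log^2 n)$ list operations, or $O(\log^4 n)$ time, for every outcome of the random bits.

There are $L+1$ levels, each with $O(n)$ nodes of $O(\log n)$ words. The seeds and item pointers take $O(n\log n)$ words. The space, and the time to initialize it, is $O(n\log^2 n)$. Version (b) adds $O(|E|)$ words. This completes the proof of the theorem. ∎

## 6. Two extensions

**Corollary.** *With $O(n\log^2 n)$ words and the same time bounds, a sequence of any length can be processed so that each answer is wrong with probability less than $n^{-c}$.*

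*Proof.* Use version (a) with $d=3$. After each update, take the next pair in a fixed cyclic order of all pairs and call Update on it twice. This inserts and deletes the pair in some order, so $G$ is unchanged. The procedure need not know which order.

Every pair is now removed from $F$ at least once in any $2n^2$ consecutive calls to Update. So every edge of $F$ was sampled within the last $2n^2\le n^3$ calls. The argument of Section 4 gives $\beta\le2Ln^3\varepsilon$ at all times. Apply Lemma 5 and (2). ∎

**An adversary who sees the answers.** The model of [4] lets the adversary learn whether past answers were correct. For at most $n^d$ updates this changes nothing, in either version. Fix the adversary's coins, and consider the sequence it would produce if every answer were correct. With probability more than $1-n^{-c}$, all answers on that fixed sequence are correct, and then it is the sequence actually produced.

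For version (b) on longer sequences, standard rebuilding reduces to this case. Divide the operations into phases of length $n^3$. During each phase, initialize a new copy with fresh seeds and scan all pairs, inserting those currently in $E$. This is $O(n^2\log^4 n)$ work, or $O(1)$ per operation. On an update, first finish any insertion in progress, and pass the update to the new copy too if its pair has been scanned. The new copy answers the queries of the next phase and is then discarded. Each copy receives at most $n^5$ updates and exposes its seeds only through its own answers. So the previous paragraph applies to each copy with $d=5$.
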